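\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{exmp}[theorem]{Example}

\title{Sharp Conditions for Existence and Uniqueness in the Non-Compact Yamabe Problem of Negative Curvature Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an asymptotically locally hyperbolic manifold with a Dini continuous conformal compactification carries exactly one complete conformal metric of scalar curvature $-n(n-1)$. No curvature assumption is made. The result fails for every modulus of continuity which is not Dini. We then consider arbitrary complete manifolds whose scalar curvature is at most $-n(n-1)$ at infinity. Such a metric then exists if and only if the volume is infinite or the conformal Laplacian has a negative Dirichlet eigenvalue. It is unique if $\limsup r^{-2}\log \Vol(B_r)<n/4$, and in every dimension $n\geq3$ uniqueness can fail at the value $n/4$.
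\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a smooth, connected, complete, non-compact Riemannian manifold of dimension $n\geq 3$, with scalar curvature $S_g$. The Yamabe problem of negative curvature type asks for a complete metric $u^{\frac{4}{n-2}}g$ of scalar curvature $-n(n-1)$. The curvature condition is the equation
\begin{equation}\label{Ya}
-c_n\Delta_g u+S_gu=-n(n-1)u^{\frac{n+2}{n-2}},\qquad c_n:=\frac{4(n-1)}{n-2}.\tag{Ya}
\end{equation}
By a \emph{solution} we mean a smooth positive one, and we call it \emph{complete} if $u^{\frac4{n-2}}g$ is complete. Unlabelled limits of functions on $M$ are taken at infinity.

Our first result is about \emph{asymptotically locally hyperbolic} (ALH) manifolds, a term we use in a weak sense: $M$ is the interior of a smooth compact manifold $\bar M$ with a smooth boundary defining function $\rho$, and $\bar g:=\rho^2g$ extends to a \emph{continuous} metric on $\bar M$ with $|d\rho|_{\bar g}=1$ on $\partial M$. The last condition can always be arranged by a conformal change.

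For regular $\bar g$ the problem was solved by Loewner and Nirenberg \cite{LN74}, Aviles and McOwen \cite{AM88a} and Andersson, Chru\'sciel and Friedrich \cite{ACF92}; see also \cite{AILA18}. Two later works are closest to ours. Allen, Lee and Maxwell \cite{ALM22} treat Sobolev classes of metrics, including $\bar g\in W^{1,q}(\bar M)$ with $q>n$. Hogg and Nguyen \cite[Theorem 1.1]{HN23} assume that $g$ approaches a model metric in $C^1$ at the rate $\rho^\alpha=e^{-\alpha r}$, where $\alpha\in(0,n)$. They obtain existence if $S_g\leq-n(n-1)+C\rho^\alpha$, and uniqueness under a condition on $u$ at infinity if $|S_g+n(n-1)|\leq C\rho^\alpha$. In all of these works $\bar g$ is H\"older continuous on $\bar M$.

We show that each of the two hypotheses of \cite{HN23}, in a much weaker form, is enough without the other. Recall that $\bar g$ is \emph{Dini continuous} if its components in the charts of $\bar M$ have a modulus of continuity $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$.

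\begin{theorem}\label{thmA}
Let $(M,g)$ be ALH, and assume at least one of the following:
\[
\text{\rm(a)}\ \ \bar g\text{ is Dini continuous on }\bar M;\qquad\qquad\text{\rm(b)}\ \ \limsup S_g<0.
\]
Then \eqref{Ya} has exactly one complete solution $u$. It is the largest solution, and $\inf u>0$. Moreover, for each $\alpha\in(0,n)$:
\begin{enumerate}[\rm(i)]
\item $\liminf u\geq1$ if {\rm(a)} holds or if $\limsup S_g\leq-n(n-1)$, and $u\geq1-C'\rho^\alpha$ if $S_g\leq-n(n-1)+C\rho^\alpha$;
\item $\limsup u\leq1$ if $\liminf S_g\geq-n(n-1)$, and $u\leq1+C'\rho^\alpha$ if $S_g\geq-n(n-1)-C\rho^\alpha$.
\end{enumerate}
\end{theorem}

In case (a) the scalar curvature may be unbounded in both directions. In case (b) no rate of decay of the metric is needed, even for the rates in (i) and (ii). Uniqueness holds among all complete solutions. For smooth $g$, the theorem therefore contains the existence and uniqueness statements above. We do not study derivatives of $u$ at infinity, or metrics which are rough in the interior as in \cite{ALM22}.

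The Dini condition is the exact threshold.

\begin{theorem}\label{thmB}
Let $n\geq3$ and let $\omega$ be a concave modulus of continuity with $\int_0^1\omega(t)\,dt/t=\infty$. There is an ALH metric $g$ on the unit ball of $\R^n$ such that $\bar g$ has modulus of continuity $C\omega$ and \eqref{Ya} has no complete solution.
\end{theorem}

Case (b) suggests dropping the ALH structure and keeping only
\begin{equation}\label{neg}
\limsup S_g<0.
\end{equation}
Aviles and McOwen \cite{AM88b} showed that \eqref{neg} alone does not give a complete solution, but that it does if $-c_n\Delta_g+S_g$ has a negative Dirichlet eigenvalue on some bounded domain. Other sufficient conditions appear in \cite{HN23,LTY98,RRV97}. Duncan and Wang \cite{DW24} proved that under \eqref{neg} there is a complete conformal metric of scalar curvature either $-n(n-1)$ or $0$. Both \cite{HN23} and \cite[Remark 2]{DW24} raise the question of when the first alternative holds. The answer is as follows.

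\begin{theorem}\label{thmC}
Assume \eqref{neg}. Then \eqref{Ya} has a complete solution if and only if $\Vol_g(M)=\infty$ or $-c_n\Delta_g+S_g$ has a negative Dirichlet eigenvalue on some bounded domain. Otherwise it has no solution at all.
\end{theorem}

As a consequence, the exponent in the volume ratio condition of \cite[Theorem 1.2]{HN23} is optimal for solvability, which was left open there; see Example \ref{ratio}.

For uniqueness, let $B^g_r$ be the geodesic ball of radius $r$ about a fixed point $o$, and set
\[
\Lambda(g):=\limsup_{r\to\infty}r^{-2}\log\Vol_g(B^g_r).
\]

\begin{theorem}\label{thmD}
If $\limsup S_g\leq-n(n-1)$ and $\Lambda(g)<n/4$, then \eqref{Ya} has at most one complete solution. For every $n\geq3$ there is a complete $(M,g)$ with $\limsup S_g\leq-n(n-1)$ and $\Lambda(g)=n/4$ on which \eqref{Ya} has infinitely many complete solutions.
\end{theorem}

The Schwarz lemmas of Yau \cite{Yau73} and of Pigola, Rigoli and Setti \cite{PRS03} give one inequality between two conformal metrics from a curvature or volume bound on one of them. To deduce uniqueness one needs such bounds on both. Leung \cite{Leu96} studied whether completeness of the second metric is enough, and proved this for radial solutions on certain warped products. In Theorem \ref{thmD} only the background metric is restricted.

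We describe the main ideas. In case (a) of Theorem \ref{thmA} there is no pointwise control of $S_g$, so explicit barriers are not sub-solutions. We use the conformal gauge of Dirac \cite{Dir59}, in which the scalar curvature is a divergence plus a negative quadratic term; a related gauge appears in \cite{LL19}. This lets us show that lower limits of super-solutions satisfy the Euclidean inequality in the viscosity sense (Proposition \ref{touch}). That statement is a relative of the $C^0$ limit theorem of Gromov \cite{Gro14} and Bamler \cite{Bam16}, but here the conformal factors need not converge. For uniqueness, we construct a divergent curve of finite length as a gradient flow line of the logarithm of a solution. Flows of vector fields with positive divergence were used to prove maximum principles in \cite{ACN20}; Lemma \ref{flow} is a quantitative result of this kind. Theorem \ref{thmB} is proved by concentrating positive curvature near a ray, in the spirit of the drawstrings of \cite{LNN23,KX23}.

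Section \ref{alh} contains the proofs of Theorems \ref{thmA} and \ref{thmB}, and Section \ref{vol} those of Theorems \ref{thmC} and \ref{thmD}.

\section{The Yamabe problem on ALH manifolds}\label{alh}

After fixing notation, we treat existence, asymptotics and uniqueness in turn, and then prove Theorem \ref{thmB}. Several of the lemmas hold on any complete manifold and are used again in Section \ref{vol}.

\subsection{Definitions and notation}

Put $p=\frac{n+2}{n-2}$ and $\kappa=\frac{n(n-2)}4$, so that $(p-1)\kappa=n$ and \eqref{Ya} reads
\[
\Delta_gu=c_n^{-1}S_gu+\kappa u^p .
\]
A \emph{super-solution} is a positive function satisfying this with $\leq$. A \emph{sub-solution} is a continuous function $u\geq0$ which, on $\{u>0\}$, is smooth and satisfies it with $\geq$. In terms of $v=u^{1-p}$, the conformal change formula is
\begin{equation}\label{conf}
S_{g/v}=S_gv+(n-1)\Big(\Delta_gv-\frac{n+2}4\frac{|\nabla v|^2}v\Big).
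\end{equation}
We write $g_E$ for the Euclidean metric, $B_r$ for Euclidean balls, and $Q(\varphi)=\int(c_n|\nabla\varphi|^2+S_g\varphi^2)\,dV_g$. If $u$ is a solution and $\eta\geq0$ is Lipschitz with compact support, testing \eqref{Ya} with $u\eta^n$ gives
\begin{equation}\label{energy}
Q(u\eta^{n/2})+n(n-1)\int u^{p+1}\eta^n=\frac{c_nn^2}4\int u^2\eta^{n-2}|\nabla\eta|^2 .
\end{equation}
The next two lemmas are standard; compare \cite{AM88b}.

\begin{lemma}\label{comp}
Let $u_-$ be a sub-solution and $u_+$ a smooth super-solution on an open set $D\Subset M$, with $\limsup_{x\to\partial D}u_-/u_+\leq1$. Then $u_-\leq u_+$.
\end{lemma}

\begin{proof}
Otherwise $h=u_-/u_+$ has an interior maximum larger than $1$. At that point $\dv(u_+^2\nabla h)\geq\kappa u_+u_-(u_-^{p-1}-u_+^{p-1})>0$, which is impossible.
\end{proof}

\begin{lemma}\label{upper}
If $A^{-1}g_E\leq g\leq Ag_E$ and $S_g\geq-A$ on $B_R$, then every solution on $B_R$ is bounded on $B_{R/2}$ by a constant depending only on $n$, $A$ and $R$.
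\end{lemma}

\begin{proof}
H\"older's inequality and \eqref{energy} bound $u$ in $L^{p+1}(B_{3R/4})$. Since $c_n\Delta_gu\geq-Au$, the claim follows from \cite[Theorem 8.17]{GT01}.
\end{proof}

Let $D_1\Subset D_2\Subset\cdots$ be smooth domains exhausting $M$. By \cite{AM88a}, there is a solution $U_j$ on $D_j$ tending to $\infty$ at $\partial D_j$. By Lemma \ref{comp}, the $U_j$ decrease to a function
\[
U:=\lim_{j\to\infty}U_j
\]
which lies above every sub-solution on $M$. By elliptic estimates and the strong maximum principle, either $U\equiv0$ or $U$ is the largest solution of \eqref{Ya}.

We also use the following consequence of the maximum principle and \cite[Theorem 8.16]{GT01}.
\begin{enumerate}
\item[(S)] On a smooth compact domain, let metrics $g_k$ and boundary values converge uniformly to smooth limits. For fixed $\mu\geq0$ and smooth $F$, the solutions of the Dirichlet problems for $\Delta_{g_k}\zeta-\mu\zeta=F$ converge uniformly to the solution of the limit problem.
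\end{enumerate}

Now let $g$ be ALH. Cover $\partial M$ by finitely many charts having $\rho$ as a coordinate. For $x$ near $\partial M$, take a chart containing a neighbourhood of $x$ of fixed size, and a linear map $A_x$ with $A_x^*\bar g(x)=g_E$ and $A_x^*d\rho=|d\rho|_{\bar g}(x)\,dy^n$. For $0<d\leq\rho(x)$ set $\Psi_{x,d}(y)=x+dA_xy$ on $\bar B_{1/2}$. As $x\to\partial M$,
\begin{equation}\label{chart}
d^{-2}\Psi_{x,d}^*\bar g\to g_E\ \text{ uniformly},\qquad\rho\circ\Psi_{x,d}=\rho(x)+(1+o(1))\,d\cdot y^n,
\end{equation}
where the $o(1)$ does not depend on $y$.

\subsection{Existence for Dini continuous compactifications}

\subsubsection{A conformal gauge}

For $(4\mathbb Z)^n$-periodic functions on $\R^n$, let
\[
\osc(f,r)=\sup_x\inf_{c}\Big(\frac1{|B_r|}\int_{B_r(x)}|f-c|^2\Big)^{1/2},\qquad\|f\|_X=\|f\|_{L^\infty}+\int_0^1\osc(f,r)\,\frac{dr}r .
\]
The continuous functions of finite norm form a Banach algebra $X$, which contains the Dini continuous ones. This is the Dini mean oscillation condition of \cite{DK17,Li17}.

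\begin{lemma}\label{gauge}
Let $g$ be a smooth periodic metric with $\|g-g_E\|_X\leq\ep$, where $\ep$ is small depending on $n$. There are a smooth diffeomorphism $y$ of $\R^n$ and a smooth function $J$, with $y(0)=0$ and $|Dy-I|+|J-1|\leq C\ep$, such that in the coordinates $y$ the inverse matrix $a=(a^{ij})$ of $g'=J^{2/n}g$ satisfies
\begin{equation}\label{dirac}
\det a=1,\qquad\partial_ia^{ij}=0,\qquad\|a-I\|_X\leq C\ep .
\end{equation}
Moreover, summing over all repeated indices,
\begin{equation}\label{scal}
S_{g'}\leq\tfrac12\,\partial_la^{ij}\,\partial_ja^{il}-\tfrac18|\partial a|^2 .
\end{equation}
\end{lemma}

\begin{proof}
\underline{Step 1: the linear problem.} For a matrix field $F\in X$, the coercive system
\[
\Delta\xi+\tfrac{n-2}n\nabla\dv\xi=\dv F
\]
has a periodic solution, unique up to a constant, with $\|D\xi\|_{L^2}\leq C\|F\|_{L^2}$. Compare $\xi$ on a ball with the solution of the homogeneous system having the same boundary values. Campanato's estimate \cite[Chapter 5]{GM12} gives
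\[
\osc(D\xi,\vartheta r)\leq C\vartheta\osc(D\xi,r)+C\vartheta^{-n/2}\osc(F,r),\qquad0<\vartheta,r\leq1 .
\]
Fix $\vartheta$ with $C\vartheta\leq\frac12$, integrate against $dr/r$ over $(r_0,1)$, and let $r_0\to0$. This bounds $\int_0^1\osc(D\xi,r)\,dr/r$ by $C\|F\|_X$. By telescoping, the averages of $D\xi$ over balls then converge uniformly as the radius tends to $0$, and $\|D\xi\|_{L^\infty}\leq C\|F\|_X$. So $\mathcal R:F\mapsto D\xi$ is bounded on $X$.

\underline{Step 2: the coordinates.} Let $A=(\det g)^{1/n}g^{-1}$. We look for $y=x+\xi$, with $\xi$ periodic, solving
\begin{equation}\label{system}
\partial_i\big((\det Dy)^{\frac{n-2}n}A^{ij}\partial_jy^k\big)=0,\qquad k=1,\dots,n .
\end{equation}
The matrix in brackets equals $I+D\xi+\frac{n-2}n(\dv\xi)I+N(A,D\xi)$. Here $N(A,P)$ is real analytic near $(I,0)$, and $N$ and $\partial_PN$ vanish at that point. As $X$ is a Banach algebra, $P\mapsto-\mathcal RN(A,P)$ is a contraction of a ball of radius $C\ep$ in $X$. Its fixed point gives a $C^1$ solution of \eqref{system} with $\|Dy-I\|_X\leq C\ep$, which we normalise by $y(0)=0$. The system is smooth and strongly elliptic near $Dy=I$, so $y$ is smooth. Indeed, by difference quotients $Dy$ solves a linear system with continuous coefficients, so it is H\"older continuous and Schauder theory applies \cite[Chapter 5]{GM12}.

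Put $J=\det Dy/\sqrt{\det g}$. The volume form of $g'$ is $dy$, and \eqref{system} says that each $y^k$ is $g'$-harmonic. These are the first two identities in \eqref{dirac}. The estimate in \eqref{dirac} holds because $a\circ y=J^{-2/n}Dy\,g^{-1}Dy^T$ and $\osc(f\circ y^{-1},r)\leq C\osc(f,2r)$.

\underline{Step 3: the curvature.} By \eqref{dirac}, the Christoffel symbols of $g'$ satisfy $\Gamma^i_{ik}=0$ and $a^{ij}\Gamma^k_{ij}=0$. Using $\partial_ka^{ij}=-\Gamma^i_{kl}a^{lj}-\Gamma^j_{kl}a^{il}$, we find
\[
S_{g'}=a^{ij}\big(\partial_k\Gamma^k_{ij}-\Gamma^k_{il}\Gamma^l_{jk}\big)=-\partial_ka^{ij}\,\Gamma^k_{ij}-a^{ij}\Gamma^k_{il}\Gamma^l_{jk}=a^{ij}\Gamma^k_{il}\Gamma^l_{jk}.
\]
Now $\Gamma^k_{il}=-\frac12(\partial_ia^{kl}+\partial_la^{ki}-\partial_ka^{il})+O(\ep|\partial a|)$. Hence $S_{g'}=\frac12\partial_la^{ij}\partial_ja^{il}-\frac14|\partial a|^2+O(\ep|\partial a|^2)$, which gives \eqref{scal}.
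\end{proof}

\subsubsection{Limits of super-solutions}

\begin{prop}\label{touch}
Let $g_k$ be smooth metrics on $\bar B_{1/2}$ converging uniformly to $g_E$, with moduli of continuity $\omega_k$ such that $\int_0^1\omega_k(t)\,dt/t\to0$. Let $0\leq\lambda_k\to\lambda$, and let $u_k>0$ be Lipschitz functions with
\[
\Delta_{g_k}u_k\leq c_n^{-1}S_{g_k}u_k+\kappa\lambda_ku_k^p\quad\text{weakly}.
\]
Suppose that $\varphi\in C^2(\bar B_{1/2})$ is positive, that $u_k\geq\varphi-o(1)$ uniformly, and that $u_k(0)\to\varphi(0)$. Then $\Delta\varphi(0)\leq\kappa\lambda\varphi(0)^p$.
\end{prop}

\begin{proof}
Cut off $g_k-g_E$ outside $B_{1/4}$, extend it periodically, and apply Lemma \ref{gauge}. The inequality for $u_k$ is conformally covariant, the conformal factors tend uniformly to $1$, and the coordinate changes fix $0$ and tend to the identity. So, working on $B_{1/5}$, we may assume that $a=g_k^{-1}$ satisfies \eqref{dirac} and \eqref{scal} with $\ep=\ep_k\to0$. In particular $\Delta_{g_k}=\partial_i(a^{ij}\partial_j)=a^{ij}\partial_{ij}$. Norms and integrals below are Euclidean, and constants do not depend on $k$.

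Put $v=u_k^{1-p}$, $V=\varphi^{1-p}$ and $q=\frac{n+2}4$. Then $0<v\leq V+o(1)$ and $v(0)\to V(0)$. By the chain rule,
\begin{equation}\label{vineq}
\Delta_{g_k}v\geq(q-o(1))\frac{|\nabla v|^2}v-\frac{S_{g_k}}{n-1}v-n\lambda_k\quad\text{weakly}.
\end{equation}
Suppose the conclusion fails. This means that $\Delta V-q|\nabla V|^2/V<-n\lambda$ at $0$. Let $b=\nabla V(0)/V(0)$, and fix $t<\frac1{10}$ so small that $q|b|t\leq1$ and
\begin{equation}\label{Vineq}
\Delta V-2q\,b\cdot\nabla V+q|b|^2V<-n\lambda\quad\text{on }B_t .
\end{equation}

\underline{Step 1: a test function.} Write $s=|y|$ and $G(y)=\int_s^\infty\sigma^{1-n}(1-\sigma/t)_+^2\,d\sigma$. Its derivatives are understood pointwise on $\R^n\setminus\{0\}$. We have
\[
\Delta G=\tfrac2t\,s^{1-n}(1-s/t)_+\geq2q|b||\nabla G|,\qquad\frac G{s^2}+\frac{|\nabla G|^2}G+|\nabla^2G|\leq Cs^{-n}.
\]
Thus $K:=\Delta G+2q\,b\cdot\nabla G+q|b|^2G$ is non-negative and integrable. Set $\mathcal I(w)=\int wK-w(0)\int\Delta G$. Integration by parts and \eqref{Vineq} give $\mathcal I(V)<-n\lambda\int G$. Since $K\geq0$, we also have $\mathcal I(v)\leq\mathcal I(V)+o(1)$. We will reach a contradiction by proving
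\begin{equation}\label{goal}
\mathcal I(v)\geq-n\lambda\int G-o(1).
\end{equation}

\underline{Step 2: adapting $G$ to $g_k$.} Let $\bar a(s)$ be the value at $0$ of the mollification of $a$ at scale $s$, and put
\[
E(y)=|a(y)-\bar a(s)|+s|\bar a'(s)|+s^2|\bar a''(s)| .
\]
The mean of $E$ over $B_r\setminus B_{r/2}$ is at most $C\osc(a,r)$. Hence
\begin{equation}\label{E}
E\leq C\ep,\qquad\int_{B_{1/5}}Es^{-n}\leq C\ep .
\end{equation}
Let $\Theta(y)=\bar a(s)^{-1/2}y$ and $G_k=G\circ\Theta$. Since $D\Theta=\bar a^{-1/2}+O(E)$ and $D^2\Theta=O(E/s)$,
\[
a^{ij}\partial_{ij}G_k=(\Delta G)\circ\Theta+O(Es^{-n}).
\]
By \eqref{E} and dominated convergence, $G_k$, $\nabla G_k$ and $a^{ij}\partial_{ij}G_k$ converge in $L^1$ to $G$, $\nabla G$ and $\Delta G$.

\underline{Step 3: the curvature term.} Because $\partial_la^{il}=0$,
\[
\partial_la^{ij}\,\partial_ja^{il}=\partial_l\big((a^{ij}-\bar a^{ij})\,\partial_ja^{il}\big)+\partial_l\bar a^{ij}\,\partial_ja^{il}.
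\]
Multiply \eqref{scal} by $w=vG_k$ and integrate by parts. There is no contribution from the origin, as $w=O(s^{2-n})$. Using \eqref{E} and $v\leq C$, we obtain
\begin{align*}
\int S_{g_k}w&\leq\int\Big(CE|\partial a|\big(|\nabla w|+\frac ws\big)-\frac18|\partial a|^2w\Big)\\
&\leq C\int E^2\Big(\frac{|\nabla w|^2}w+\frac w{s^2}\Big)\leq C\ep^2\int G_k\frac{|\nabla v|^2}v+C\ep^2 .
\end{align*}

\underline{Step 4: conclusion.} For each $k$ the function $v$ is Lipschitz and positive, so we may test \eqref{vineq} with $G_k\in W^{1,1}$. The left side is $-\int a^{ij}\partial_iv\,\partial_jG_k=\int(v-v(0))\,a^{ij}\partial_{ij}G_k$. By Steps 2 and 3,
\[
\int(v-v(0))\Delta G\geq(q-o(1))\int G_k\frac{|\nabla v|^2}v-n\lambda\int G-o(1).
\]
Finally, $|\nabla v|^2/v\geq2b\cdot\nabla v-|b|^2v$ gives
\[
\int G_k\frac{|\nabla v|^2}v\geq-\int v\,\big(2b\cdot\nabla G+|b|^2G\big)-o(1).
\]
Together these prove \eqref{goal}.
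\end{proof}

\subsubsection{A lower bound at infinity}

\begin{prop}\label{lower}
If $g$ is ALH and $\bar g$ is Dini continuous, then $\liminf U\geq1$.
\end{prop}

\begin{proof}
Let $\nu=\frac{n-2}2$ and fix $\theta\in(0,1)$. For $0<t<\sigma$ set
\[
\phi_\sigma(t)=\theta t^{-\nu}\big(1-(t/\sigma)^\nu\big)^2,\qquad d(t)=\min(t,\sigma-t).
\]
There are $c,C>0$, independent of $\sigma$, such that
\begin{equation}\label{barrier}
|\phi_\sigma^{(i)}|\leq Cd^{-i}\phi_\sigma\quad(i=1,2,3),\qquad\phi_\sigma''-\kappa\phi_\sigma^p\geq c\,d^{-2}\phi_\sigma .
\end{equation}
By scaling it is enough to check this for $\sigma=1$. The first bound is then clear. For the second, $d^{-2}\phi_1\leq Ct^{-\nu-2}$ and
\[
\phi_1''=\theta t^{-\nu-2}\big(\kappa(1-t^{2\nu})+2\nu^2t^{2\nu}\big),\qquad\kappa\phi_1^p\leq\theta^pt^{-\nu-2}\kappa(1-t^{2\nu}).
\]

The function $\bar U_j=\rho^{-\nu}U_j$ solves \eqref{Ya} for $\bar g$ on $D_j$; extend it by $+\infty$. We claim that, for $\sigma$ small, $\bar U_j\geq\phi_\sigma(\rho)$ on $\{\rho<\sigma\}$ for all $j$. This gives $\liminf U\geq\theta$, and hence the proposition.

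If the claim fails, there are $\sigma_k\to0$ and $j_k$ for which $\phi_{\sigma_k}(\rho)/\bar U_{j_k}$ has a maximum larger than $1$, at a point $x_k\in D_{j_k}$ with $t_k:=\rho(x_k)<\sigma_k$. Let $d_k=\min(t_k,\sigma_k-t_k)$, $\Psi_k=\Psi_{x_k,d_k}$ and $g_k=d_k^{-2}\Psi_k^*\bar g$. If $\omega$ is a Dini modulus for $\bar g$, then $g_k$ has modulus $C\omega(Cd_kt)$. So, by \eqref{chart}, the $g_k$ are as in Proposition \ref{touch}.

On the compact image of $\Psi_k$, a large constant $K_k$ is a super-solution for $\bar g$ and exceeds $\phi_{\sigma_k}(\rho)$. Then $\min(\bar U_{j_k},K_k)$ is a Lipschitz weak super-solution there. By the choice of $x_k$,
\[
u_k:=\frac{\min(\bar U_{j_k},K_k)\circ\Psi_k}{\bar U_{j_k}(x_k)}\ \geq\ \varphi_k:=\frac{\phi_{\sigma_k}(\rho\circ\Psi_k)}{\phi_{\sigma_k}(t_k)},\qquad u_k(0)=\varphi_k(0)=1 .
\]
As $\bar U_{j_k}(x_k)<\phi_{\sigma_k}(t_k)$, the function $u_k$ satisfies the inequality of Proposition \ref{touch} with $\lambda_k=d_k^2\phi_{\sigma_k}(t_k)^{p-1}\leq1$. By \eqref{chart} and \eqref{barrier}, along a subsequence $\lambda_k\to\lambda$ and $\varphi_k\to\varphi>0$ in $C^2$, with $\Delta\varphi(0)-\kappa\lambda\geq c$. This contradicts Proposition \ref{touch}.
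\end{proof}

\subsection{Asymptotic behaviour of the conformal factor}

As $\Delta_g\rho^\alpha$ is not controlled pointwise, we compare with $\rho^\alpha$ through local Dirichlet problems.

\begin{lemma}\label{decay}
Let $g$ be ALH and $\mu>0$. Let $z\geq0$ be bounded and locally Lipschitz, with $\Delta_gz\geq\mu z-F$ weakly near infinity, where $F\geq0$ and $F\to0$. Then $z\to0$. If also $F=O(\rho^\alpha)$, where $\alpha>0$ and $\alpha(\alpha-n+1)<\mu$, then $z=O(\rho^\alpha)$.
\end{lemma}

\begin{proof}
Let $O_x=\Psi_{x,\rho(x)}(B_{1/2})$. Let $P_xf$ be the value at $x$ of the solution of $\Delta_g\zeta=\mu\zeta$ in $O_x$ with boundary values $f$. The maximum principle gives
\[
z(x)\leq P_xz+\mu^{-1}\sup_{O_x}F .
\]
By \eqref{chart}, the pull-backs of $g$ tend uniformly to the hyperbolic metric $(1+y^n)^{-2}g_E$. Its Laplacian multiplies $(1+y^n)^\alpha$ by $\alpha(\alpha-n+1)<\mu$. By the strong maximum principle and (S), there are $\vartheta<1$ and $\rho_0>0$ such that
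\[
P_x1\leq\vartheta,\qquad P_x\rho^\alpha\leq\vartheta\rho(x)^\alpha\qquad\text{when }\rho(x)<\rho_0 .
\]
The first bound gives $\limsup z\leq\vartheta\limsup z$, so $z\to0$. For the rate, choose $K$ so that $z\leq K\rho^\alpha$ on $\{\rho\geq\rho_0\}$ and $\mu^{-1}\sup_{O_x}F\leq(1-\vartheta)K\rho(x)^\alpha$ elsewhere. Then $w=z-K\rho^\alpha$ satisfies $w(x)\leq P_xw\leq\vartheta\sup w_+$ when $\rho(x)<\rho_0$. Hence $w\leq0$.
\end{proof}

\subsection{Uniqueness and the proof of Theorem \ref{thmA}}

The two lemmas and the proposition below need no assumption on the curvature. For a measure $dm=\varrho\,dV_g$ with $\varrho$ smooth and positive, write $\Delta_mf=\varrho^{-1}\dv(\varrho\nabla f)$.

\begin{lemma}\label{flow}
Let $g$ be complete and $f$ smooth, and let $\Omega=\{f>t\}$ be non-empty. Suppose that, for some $\mu,b>0$,
\[
\Delta_mf\geq\mu\ \text{ on }\Omega,\qquad\limsup_{r\to\infty}r^{-2}\log m(\Omega\cap B_r^g)<b .
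\]
Then there is a unit speed curve $\gamma:[0,\infty)\to\Omega$ with $f(\gamma(\ell))\geq\frac\mu{2b}\log\ell-C$ for large $\ell$. In particular, $f$ is unbounded above and $\gamma$ is divergent.
\end{lemma}

\begin{proof}
The forward flow $\Phi_\tau$ of $\nabla f$ preserves $\Omega$. We first find a flow line in $\Omega$ of infinite length whose time $\tau$ and arc length $\ell$ satisfy
\begin{equation}\label{time}
\mu\tau\leq b\ell^2\quad\text{for large }\ell .
\end{equation}
If some flow line in $\Omega$ exists only for a finite time, it has infinite length by completeness, and \eqref{time} is trivial. Otherwise $\Phi_\tau$ is defined on $\Omega$ for all $\tau\geq0$, and by Liouville's formula it expands $m$ by a factor of at least $e^{\mu\tau}$. Choose $0<b_1<b_2<b$ with $m(\Omega\cap B^g_r)\leq e^{b_1r^2}$ for large $r$, and let $r_k=(\mu k/b_2)^{1/2}$. For large $k\in\mathbb N$,
\[
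m\big(\{x\in\Omega:\Phi_k(x)\in B^g_{r_k}\}\big)\leq e^{-\mu k(1-b_1/b_2)} .
\]
By the Borel--Cantelli lemma, some $x\in\Omega$ has $\Phi_k(x)\notin B^g_{r_k}$ for all large $k$. Along its flow line $\ell\geq r_{\lfloor\tau\rfloor}-d_g(o,x)$ for large $\tau$, which gives \eqref{time}.

Let $\gamma$ be this flow line, parametrised by $\ell$, and put $c=\mu/(2b)$. Then
\[
(f\circ\gamma)'=|\nabla f|=\frac1{\tau'}\geq\frac{2c}\ell-\frac{c^2\tau'}{\ell^2}.
\]
Integration by parts and \eqref{time} give $\int_1^L\tau'\ell^{-2}\,d\ell\leq c^{-1}\log L+C$. Therefore $f(\gamma(L))\geq c\log L-C$.
\end{proof}

We have no bound on the volume growth of $g_U:=U^{p-1}g$. It is enough to control it where another solution differs from $U$, and for this we use a test function of the type in \cite{BO86}.

\begin{lemma}\label{cap}
Let $u$ be a solution, $h=u/U\leq1$ and $t\in(0,1)$. Then
\[
\Vol_{g_U}\big(\{h<t\}\cap B^g_r\big)\leq C(n,t)\Vol_g(B^g_{r+1}).
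\]
\end{lemma}

\begin{proof}
We compute in the metric $g_U$, where $-\Delta h=\kappa h(1-h^{p-1})$. Testing with $\eta^2(1-h)/h$ gives
\[
\kappa\int(1-h^{p-1})(1-h)\eta^2=\int\Big(2(1-h)\eta\,\frac{\nabla\eta\cdot\nabla h}h-\eta^2\frac{|\nabla h|^2}{h^2}\Big)\leq\int(1-h)^2|\nabla\eta|^2 .
\]
Note that $1-h^{p-1}\geq\min(1,p-1)(1-h)$. Replace $\eta$ by $\eta^{n/2}$ and apply H\"older's inequality with the weight $(1-h)^2$. This yields
\[
\int(1-h)^2\eta^n\leq C\int(1-h)^2|\nabla\eta|^n\leq C\int|\nabla\eta|^n .
\]
The last integral is conformally invariant, so it may be computed in $g$. Take $\eta=\min\{1,(r+1-d_g(o,\cdot))_+\}$.
\end{proof}

\begin{prop}\label{uniq}
If $\Lambda(g)=0$ and $\inf U>0$, then $U$ is the only complete solution.
\end{prop}

\begin{proof}
We have $g_U\geq c^2g$ for some $c>0$, so $g_U$ is complete and $B^{g_U}_r\subset B^g_{r/c}$. Let $u\neq U$ be a solution, let $h=u/U$, and fix $t\in(\inf h,1)$. On $\{h<t\}$,
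\[
\Delta_{g_U}(-\log h)\geq-h^{-1}\Delta_{g_U}h\geq\kappa(1-t^{p-1})=:\mu .
\]
By Lemma \ref{cap}, we may apply Lemma \ref{flow} to $g_U$ and its volume measure, with any $b>0$. We get a divergent curve of unit $g_U$-speed along which $h\leq C\ell^{-\mu/(2b)}$. Its length in $u^{p-1}g$ is $\int h^{2/(n-2)}d\ell$, which is finite for small $b$. So $u$ is not complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
An ALH metric is uniformly equivalent to a smoothly conformally compact one. It therefore has infinite volume and at most exponential volume growth, so $\Lambda(g)=0$. We have $\inf U>0$: in case (a) by Proposition \ref{lower}, and in case (b) by Proposition \ref{exist} below, whose proof is independent. By Proposition \ref{uniq}, $u=U$ is the only complete solution.

In case (a), $\liminf U\geq1$ is Proposition \ref{lower}. For the other assertions, take $z=(1-U)_+$ in (i) and $z=(U-1)_+$ in (ii). In (ii), $U$ is bounded by Lemma \ref{upper}, applied in the charts $\Psi_{x,\rho(x)}$. By Kato's inequality,
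\[
\Delta_gz\geq\kappa\,\frac{U^p-U}{U-1}\,z-F,
\]
where $F$ is a constant times the positive part of $S_g+n(n-1)$ in (i), and times its negative part in (ii). The coefficient of $z$ has a positive lower bound, so $z\to0$ by Lemma \ref{decay}. On $\{z>0\}$ this coefficient then tends to $n$ at infinity. Since $\alpha(\alpha-n+1)<n$ for $\alpha\in(0,n)$, Lemma \ref{decay} also gives the rates.
\end{proof}

\subsection{Sharpness of the Dini condition}

\begin{proof}[Proof of Theorem \ref{thmB}]
Write points of the unit ball as $x=(t,x')\in\R\times\R^{n-1}$, and let $s=|x'|$. We take $\rho=(1-|x|^2)/2$ and
\[
\bar g=dt^2+ds^2+f(t,s)^2g_{\mathbb S^{n-2}},\qquad S_{\bar g}=-2(n-2)\frac{f_{ss}+f_{tt}}f+(n-2)(n-3)\frac{1-f_s^2-f_t^2}{f^2}.
\]
The function $f$ will equal $s$ outside thin tubes around the segments $I_j=[1-2^{-j},1-2^{-j-1}]$, $j\geq1$, of the $t$-axis. We will ensure that
\begin{equation}\label{apriori}
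\tfrac12g_E\leq\bar g\leq g_E,\qquad S_{\bar g}\geq-1 .
\end{equation}
By Lemma \ref{upper}, every solution $u$ of \eqref{Ya} for such a $\bar g$ satisfies $u\leq K_j$ on $I_j\times\{s\leq2^{-j-3}\}$, where $K_j\geq1$ depends only on $n$ and $j$.

\underline{Step 1: the metric near $I_j$.} Fix $j$ and write $K=K_j$. Choose $d>0$ with $K^{2/(n-2)}d\leq2^{-j-4}$, and then $\ell\in(0,2^{-j-4})$ with $K\ell^2\leq d^2$. Let $\chi(t)$ be a cut-off function supported in the interior of $I_j$ and equal to $1$ at distance at least $d$ from its ends. Let $\xi(s)$ be a cut-off function equal to $1$ on $[0,\ell]$ and $0$ on $[2\ell,\infty)$. Set
\[
f=s-\ep\chi(t)\xi(s)\int_0^s\tilde\omega ,
\]
where $\tilde\omega$ is smooth, non-decreasing, zero near $0$, constant on $[\ell,\infty)$, and at most $\omega$.

The metric is flat near the axis. For $s\leq\ell$ and $\ep$ small we have $f_{ss}\leq0$ and $0<f_s\leq1$. It follows that
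\[
S_{\bar g}\geq-C_j\ep,\qquad|\bar g-g_E|+s|\partial\bar g|\leq C_j\ep\,\omega(s)
\]
in Cartesian coordinates, with $C_j$ independent of $\tilde\omega$. As $\omega$ is concave, the second bound shows that this perturbation of $g_E$ has modulus of continuity $C_j'\ep\omega$. Fix $\ep>0$ so small that \eqref{apriori} holds and $C_j'\ep\leq2^{-j}$. Since $\omega$ is not Dini, we can then choose $\tilde\omega$ with
\[
\ep\int_0^\ell\tilde\omega(s)\,\frac{ds}s\geq c_nK .
\]
Doing this for every $j$ gives a metric $\bar g$ with modulus $\omega$ which equals $g_E$ on the boundary. So $g=\rho^{-2}\bar g$ is ALH.

\underline{Step 2: solutions are small on the axis.} Let $t_0\in I_j$ be at distance at least $2d$ from the ends. On $Z=\{|t-t_0|\leq d,\ s\leq\ell\}$ we have $f=f(s)$ and $S_{\bar g}\geq0$. Let $\psi(s)$ solve $c_n(f^{n-2}\psi')'=S_{\bar g}f^{n-2}\psi$ with $\psi=1$ near $0$. Then $\psi\geq1$, and
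\[
S_{\bar g}f^{n-2}\geq S_{\bar g}f^{n-2}f'=(n-2)\big(f^{n-3}(1-f'^2)\big)' .
\]
Integrating, $c_n\psi'\geq(1-f'^2)/f\geq\ep\tilde\omega/s$, and so $\psi(\ell)\geq K$. Since $\Delta_{\bar g}s^2\geq2$, the function
\[
u_+=K\Big(\frac{\psi(s)}{\psi(\ell)}+\frac{(t-t_0)^2+\ell^2-s^2}{d^2}\Big)
\]
satisfies $(-c_n\Delta_{\bar g}+S_{\bar g})u_+\geq0$ in $Z$, and $u_+\geq K$ on $\partial Z$. By the maximum principle, every solution $u$ for $\bar g$ has $u(t_0,0)\leq u_+(t_0,0)\leq2$.

The length of $I_j$ in $u^{p-1}\bar g$ is therefore at most $4|I_j|+4dK^{2/(n-2)}\leq3\cdot2^{-j}$. So the divergent ray $\bigcup_jI_j$ has finite length.
\end{proof}

\section{Volume conditions for existence and uniqueness}\label{vol}

In this section $(M,g)$ is any complete non-compact manifold. We prove Theorem \ref{thmC} and then the two halves of Theorem \ref{thmD}.

\subsection{A criterion for existence}

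\begin{prop}\label{exist}
Assume \eqref{neg}. If $\Vol_g(M)=\infty$, or if $Q(\varphi)<0$ for some compactly supported Lipschitz $\varphi$, then $\inf U>0$.
\end{prop}

\begin{proof}
Choose a smooth compact domain $K$ and $\tau>0$ with $S_g\leq-n(n-1)\tau^{p-1}$ outside $K$. Outside $K$, harmonic functions with values in $[0,\tau]$ are sub-solutions. If $U>0$, then Lemma \ref{comp} on $D_j\setminus K$ gives $U\geq\min(\tau,\min_KU)$. So it is enough to find a non-zero sub-solution on $M$.

If $Q(\varphi)<0$, the first Dirichlet eigenvalue of some $D_j$ is negative. As in \cite{AM88b}, a small multiple of the positive eigenfunction, extended by zero, is a sub-solution.

Suppose that the volume is infinite. For large $j$, let $h_j$ be the continuous function which is $0$ on $K$, harmonic on $D_j\setminus K$ and $1$ outside $D_j$. The $h_j$ decrease to a continuous function $h$, harmonic outside $K$. If $h\not\equiv0$, then $\tau h$ is the required sub-solution. If $h\equiv0$, then $1-h_j$ increases to $1$, so $\int S_g(1-h_j)^2\to-\infty$. By Dirichlet's principle, $\int|\nabla h_j|^2$ is non-increasing. Hence $Q(1-h_j)<0$ for large $j$, and the previous case applies.
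\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Sufficiency follows from Proposition \ref{exist}. Conversely, suppose that $\Vol_g(M)<\infty$, that $Q\geq0$, and that $u$ is a solution. By \eqref{energy} and H\"older's inequality, $\int u^{p+1}\eta^n\leq C\int|\nabla\eta|^n$. Take $\eta=1$ on $B^g_R$ with $|\nabla\eta|\leq1/R$, and let $R\to\infty$. This gives $u\equiv0$, a contradiction.
\end{proof}

Put $\beta_0=\sqrt{n(n-2)}$. Under \eqref{neg}, \cite[Theorem 1.2]{HN23} gives a complete solution if there are domains $\Omega_1\subset\Omega_2$ with $d_g(\cdot,\partial\Omega_2)=R$ on $\partial\Omega_1$, with $S_g\leq-n(n-1)$ on $\Omega_2$, and with $\Vol_g(\Omega_2\setminus\Omega_1)\leq\sinh^2(\beta_0R/2)\Vol_g(\Omega_1)$. The constant $\beta_0$ cannot be increased.

\begin{exmp}\label{ratio}
Let $g$ be a metric on $\R^2\times\mathbb T^{n-2}$ which is conformal to the flat product metric, with factor $\frac{n-2}n|z|^{-2}$ for $z\in\R^2$, $|z|\geq1$. Then $Q\geq0$ by conformal invariance. On the end, $S_g=-n(n-1)$, and the volume density is proportional to $e^{-\beta_0r}$, where $r$ is the distance from $\{|z|=1\}$. By Theorem \ref{thmC}, \eqref{Ya} has no solution. For $\Omega_1=\{2R<r<3R\}$ and $\Omega_2=\{R<r<4R\}$ the volume ratio is $2\cosh(\beta_0R)$. For any $\beta>\beta_0$, this is less than $\sinh^2(\beta R/2)$ when $R$ is large.
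\end{exmp}

\subsection{Uniqueness below the critical growth}

\begin{proof}[Proof of the first assertion of Theorem \ref{thmD}]
Let $u$ be a complete solution. We show that $u=U$.

\underline{Step 1: $\inf u>0$.} Choose $b\in(\Lambda(g),n/4)$. Since $\kappa=(n-2)n/4$, we can choose $\mu$ with $(n-2)b<\mu<\kappa$. Suppose that $\inf u=0$. For small $t>0$, the non-empty set $\{u<t\}$ lies outside any given compact set, and on it
\[
\Delta_g(-\log u)\geq-u^{-1}\Delta_gu=-c_n^{-1}S_g-\kappa u^{p-1}\geq\mu .
\]
Lemma \ref{flow} gives a divergent unit speed curve along which $u^{2/(n-2)}\leq C\ell^{-\mu/((n-2)b)}$. This is integrable at infinity, contradicting the completeness of $u$.

\underline{Step 2: $u=U$.} Let $\tilde g=u^{p-1}g$, $h=u/U$, $f=-h^{p-1}$ and $dm=h^{-p}dV_{\tilde g}\leq dV_{g_U}$. The function $H=1/h$ solves $\Delta_{\tilde g}H=\kappa(H^p-H)$. So, in the metric $\tilde g$,
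\[
\Delta_mf=(p-1)H^{-p}\Delta_{\tilde g}H=n(1-h^{p-1}).
\]
Suppose that $\Omega=\{h<t\}$ is non-empty for some $t<1$. By Step 1, $B^{\tilde g}_r\subset B^g_{Cr}$. Lemma \ref{cap} then gives $m(\Omega\cap B^{\tilde g}_r)\leq e^{C'r^2}$ for large $r$. By Lemma \ref{flow}, $f$ is unbounded above. But $f<0$, so $h\equiv1$.
\end{proof}

\subsection{Sharpness of the growth condition}

\begin{lemma}\label{many}
Let $g_0$ be complete with bounded scalar curvature. Let $T>0$ be smooth, with $T\to0$ and $\limsup\Delta_{g_0}T\leq-1$. Then $g=g_0/(nT)$ is complete, $\limsup S_g\leq-n(n-1)$, and \eqref{Ya} has infinitely many complete solutions.
\end{lemma}

\begin{proof}
Completeness is clear, and the curvature bound follows from \eqref{conf}. By conformal invariance we may solve \eqref{Ya} for $g_0$. Every large constant $c$ is a super-solution. For $K$ large depending on $c$, the function $u_-=c(1-KT)_+$ is a sub-solution, because $\Delta_{g_0}u_-\geq cK/2$ on $\{u_->0\}$. Monotone iteration gives a solution $u_j\leq c$ on $D_j$ with boundary value $c$, and $u_j\geq u_-$ by Lemma \ref{comp}. A subsequence converges to a solution which tends to $c$ at infinity, and is therefore complete.
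\end{proof}

It remains to find $g_0$ and $T$ for which $\Lambda(g)\leq n/4$. Equality then follows from the first assertion of Theorem \ref{thmD}.

\begin{proof}[Proof of the second assertion of Theorem \ref{thmD} for $n\geq4$]
Let $M=\R^2\times\mathbb S^{n-2}$, with polar coordinates $(t,\theta)$ on $\R^2$. For $t\geq1$ set
\[
g_0=dt^2+A^2g_{\mathbb S^{n-2}}+B^2d\theta^2,\quad A^2=\tfrac{(n-2)(n-3)}2e^{-4t},\quad B=\exp\big(\tfrac12e^{2t}+(n-3)t\big),\quad T=\tfrac12e^{-2t},
\]
and extend $g_0$ and $T>0$ smoothly to $M$. For $t\geq1$,
\[
S_{g_0}=-2(n-2)\Big(\frac{A''}A+\frac{A'B'}{AB}\Big)-2\frac{B''}B+(n-2)(n-3)\frac{1-A'^2}{A^2}=-2(n-1)^2 .
\]
Also $\Delta_{g_0}t=e^{2t}-(n-1)$, so $\Delta_{g_0}T=-1+(n+1)e^{-2t}$, and Lemma \ref{many} applies. In $g=\frac2ne^{2t}g_0$, the distance from $o$ is $\sqrt{2/n}\,e^t+O(1)$ and the volume density is $\exp(\frac12e^{2t}+O(t))$. Hence $\Lambda(g)=n/4$.
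\end{proof}

In dimension three we first build a metric whose scalar curvature is only bounded below, and then lower it. We use Lohkamp's theorem \cite[Theorem 1]{Loh99}: if $O$ is a bounded open set and $f$ is smooth, with $f<S_g$ on $O$ and $f=S_g$ elsewhere, then for each $\ep>0$ there is a metric with scalar curvature between $f-\ep$ and $f$ which is arbitrarily $C^0$-close to $g$ and equals $g$ outside the $\ep$-neighbourhood of $O$.

\begin{lemma}\label{lohk}
Let $g_1$ have scalar curvature bounded below, let $T_1$ be smooth, and let $\eta>0$ be continuous. There are a metric $g_0$ of bounded scalar curvature and a smooth function $T$ with
\[
|g_0-g_1|_{g_1}\leq\eta,\qquad|T-T_1|\leq\eta,\qquad\Delta_{g_0}T\leq\Delta_{g_1}T_1+\eta .
\]
\end{lemma}

\begin{proof}
Take a locally finite family of smooth bounded domains $O_i$, and $\chi_i\in C_c^\infty(O_i;[0,1])$ such that the sets $\{\chi_i=1\}$ cover $M$. Let $S_{g_1}>-A$ with $A>0$. We modify the metric in $O_1,O_2,\dots$ in turn. If the current scalar curvature $S$ exceeds $-A$, choose $A_i\in(0,A)$ with $S>-A_i$ on $\bar O_i$. Apply Lohkamp's theorem with $f=(1-\chi_i)S-\chi_iA_i$ and small $\ep$. The scalar curvature stays above $-A$, does not increase, and becomes negative on $\{\chi_i=1\}$. The limit $g_0$ has $-A\leq S_{g_0}\leq0$, and can be made as close to $g_1$ as we wish on each $O_i$.

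Choose $\ep_i>0$ with $2\ep_i(1+|\Delta_{g_1}\chi_i|)\leq\eta$ on $O_i$, and put $F_i=T_1+\ep_i(1-2\chi_i)$. Solve $\Delta_{g_0}\tilde F_i=\Delta_{g_1}F_i$ in $O_i$, with $\tilde F_i=F_i$ on $\partial O_i$. By (S), we may take $g_0$ so close to $g_1$ that $|\tilde F_i-F_i|<\ep_i/2$ for all $i$. Then $\tilde F_i>T_1+\ep_i/2$ near $\partial O_i$, and $\tilde F_i<T_1-\ep_i/2$ on $\{\chi_i=1\}$. So the $\tilde F_i$ can be glued by Richberg's regularised minimum \cite[\S I.5.E]{Dem12}. This is a smooth concave function of its arguments, whose partial derivatives are non-negative with sum $1$. It therefore preserves the upper bound on the Laplacian, and gives $T$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{thmD} for $n=3$]
\underline{Step 1: a junction.} The Gromov--Lawson connected sum \cite{GL80} of three capped half-cylinders gives a complete $3$-manifold $P$ of uniformly positive scalar curvature with three round cylindrical ends. We take one \emph{incoming} end of radius $1$ and two \emph{outgoing} ends of radius $2^{-1/2}$. Let $x$ be an axial arc length coordinate on each end, tending to $-\infty$ on the incoming end and to $+\infty$ on the others.

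On a manifold with cylindrical ends, an exponentially decaying function of integral zero is the Laplacian of a function which converges exponentially to a constant on each end. Here decay includes all derivatives. The incoming and total outgoing areas agree. Hence, after translating the coordinates $x$, there is a harmonic function $\tau=x+O(e^{-c|x|})$. Allowing linear growth on the ends, there is also a function $\xi$ with bounded gradient and $\Delta\xi=1-|\nabla\tau|^2$.

For large $L$, use a cut-off function on $\{L/2<|x|<L\}$ to change $\tau$ to $x$ and $\xi$ to $0$ near $\{|x|=L\}$. The resulting functions on the truncated manifold satisfy
\begin{gather*}
|\tau_L|\leq L,\qquad|\xi_L|\leq CL,\qquad|\nabla\tau_L|+|\nabla\xi_L|\leq C,\\
\Delta\tau_L=O(e^{-cL}),\qquad\Delta\xi_L=1-|\nabla\tau_L|^2+O(L^{-1}).
\end{gather*}

\underline{Step 2: a tree of junctions.} Let $L_j=2^{j/4}$. Let $P_j$ be $P$ truncated at $|x|=L_j$, with lengths multiplied by $L_j^{-2}$. Starting from one $P_{j_0}$ with $j_0$ large, attach a copy of $P_{j+1}$ to each outgoing boundary of each copy of $P_j$; the radii match. Cap off the one free boundary, and call the result $(M,g_*)$. On each copy of $P_j$ define
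\[
\rho=L_j^{-1}+2\sum_{i>j}L_i^{-1}-L_j^{-2}\tau_{L_j},\qquad\zeta=L_j^{-4}\xi_{L_j}.
\]
These functions join smoothly, and $\rho$ is comparable to $L_j^{-1}$ on $P_j$. In the metric $g_*$,
\begin{gather*}
S_{g_*}\geq c\rho^{-4},\qquad|\nabla\rho|+|\Delta\rho|\leq C,\\
|\zeta|+\rho|\nabla\zeta|\leq C\rho^3,\qquad\Delta\zeta=1-|\nabla\rho|^2+O(\rho).
\end{gather*}
Outside a compact set, put
\[
s=\log(1/\rho),\qquad g_1=(\rho s)^{-2}g_*,\qquad\sigma=s+2\zeta/\rho^2,\qquad T_1=1/(2\sigma),
\]
and extend $g_1$ and $T_1>0$ smoothly. The metric $g_1$ is complete, because $\log s$ is proper with bounded $g_1$-gradient. By \eqref{conf}, $S_{g_1}\geq(c\rho^{-2}-C)s^2>0$ near infinity. The estimates above give $\sigma=s+O(\rho)$, $\rho\nabla\sigma=-\nabla\rho+O(\rho)$ and $\rho^2\Delta\sigma=2-|\nabla\rho|^2+O(\rho)$. Therefore
\[
\Delta_{g_1}\sigma=(\rho s)^2\Delta\sigma-\rho s(s-1)\nabla\rho\cdot\nabla\sigma=2s^2+O(s),\qquad|d\sigma|_{g_1}=O(s),
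\]
and so $\Delta_{g_1}T_1\to-1$. Lemma \ref{lohk}, with $\eta<T_1$ and $\eta=o(T_1)$, now gives $g_0$ and $T$ as in Lemma \ref{many}, with
\[
g=\frac{g_0}{3T}=(1+o(1))\,\frac2{3s\rho^2}\,g_* .
\]

\underline{Step 3: volume growth.} A curve from $o$ to a copy of $P_j$ crosses the incoming cylinder and one outgoing cylinder of a copy of $P_i$, for each large $i<j$. These two cylinders account for all but $o(1)$ of the increase $\frac14\log2$ of $s$ across $P_i$. On them, $\rho$ agrees with an axial $g_*$-arc length coordinate up to a factor $1+o(1)$. So the $g$-distance from $o$ is at least
\[
(1-o(1))\int_0^s\sqrt{2/(3s')}\,ds'=(1-o(1))\sqrt{8s/3}.
\]
The copies of $P_i$ have total $g_*$-volume $O(L_i^{-1})$, and hence total $g$-volume $O(L_i^2)$. Thus $\Vol_g\{s\leq s_0\}\leq Ce^{2s_0}$. Together these give $\Lambda(g)\leq3/4$.
\end{proof}

The three-dimensional example has infinitely many ends. We do not know whether uniqueness can fail under \eqref{neg} on a $3$-manifold of finite topology.

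\end{document}
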